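\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\brI}{\mathbf{I}}
\newcommand{\brJ}{\mathbf{J}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SUNTF}{\operatorname{SUNTF}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
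\newtheorem{problem}[theorem]{Problem}

\title{Stratified tight frames with few layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stratified unit norm tight frames (SUNTFs) generalize equiangular tight frames by allowing several layers, and they describe all filter banks that form equichordal tight fusion frames. Brinkley, Fickus, Jasper and Mixon asked whether a SUNTF with $N$ vectors per layer in dimension $D$ exists for every sufficiently large number $R$ of layers. They showed that about $N^2$ layers suffice when $N$ is a prime power, and that about $N/D^2$ layers are always necessary. We answer their question affirmatively for all $D$ and $N$, over both the real and complex fields. We also show that their lower bound has the correct order in both parameters once $N$ is large relative to $D$: there is an absolute constant $C$ such that a real SUNTF then exists for every $R\geq CN/D^2$.
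\end{abstract}

\section{Introduction}

Let $\bbF$ denote either $\bbR$ or $\bbC$, and let $N\geq D\geq2$. An \textit{equiangular tight frame} (ETF) consists of $N$ unit vectors in $\bbF^D$ whose pairwise inner products all have squared modulus
\[
\varLambda:=\tfrac{N-D}{D(N-1)}.
\]
For many $(D,N)$ there is no such frame. One can instead take $R$ \textit{unit norm tight frames} (UNTFs) $(\bs\varphi_{r,n})_{n=1}^N$ for $\bbF^D$, called \textit{layers}, and require this only on average:
\begin{equation}
\label{eq.SUNTF}
\tfrac1R\sum_{r=1}^R\abs{\ip{\bs\varphi_{r,n}}{\bs\varphi_{r,n'}}}^2=\varLambda
\quad\text{whenever }n\neq n'.
\end{equation}
Brinkley, Fickus, Jasper and Mixon~\cite{BFJM} introduced this notion and named it a \textit{stratified} UNTF, or $\SUNTF_\bbF(D,N,R)$. The direct sum of its layers is an \textit{equichordal tight fusion frame} (ECTFF) of $N$ subspaces of dimension $R$ in $\bbF^{DR}$, and hence an optimal packing for the chordal distance~\cite{CHS}. They proved that, up to equivalence, every complex ECTFF with commuting cross-Gram matrices arises in this way, including those given by filter banks.

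The basic question is how many layers are needed. Let $R_\bbF(D,N)$ be the least positive integer such that a $\SUNTF_\bbF(D,N,R)$ exists for every $R\geq R_\bbF(D,N)$, or $\infty$ if there is none. Problem~4.3 of~\cite{BFJM} asks whether it is always finite. The \textit{stratified Gerzon bound} of that paper says that every $\SUNTF_\bbF(D,N,R)$ has
\begin{equation}
\label{eq.Gerzon}
R\geq\frac{N-1}{(D-1)+\binom D2[\bbF:\bbR]}\geq\frac{N-1}{D^2-1}.
\end{equation}
In the other direction, its Corollary~4.11 gives $R_\bbF(D,N)\leq(N-2)(N-1)$ when $N>2$ is a prime power, provided in the real case that $D$ or $N$ is odd. We know of no other general upper bound. Difference families give SUNTFs~\cite[Theorem~4.5]{BFJM}, recovering ECTFFs of Fickus, Mayo and Watson~\cite{FMW} that extend those of King~\cite{King}, but they require $N-1$ to divide $RD(D-1)$. Random fusion frames are only approximately tight and equichordal~\cite{Bodmann}.

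Here we show that $R_\bbF(D,N)$ is always finite, and determine its order when $N$ is large. The cases $N\in\{D,D+1\}$ are trivial, and Naimark complements reduce the rest to $2\leq D\leq N/2$. In that range, for absolute constants $A$ and $C$, we prove
\begin{equation}
\label{eq.summary}
R_\bbC(D,N)\leq R_\bbR(D,N)\leq
\begin{cases}
CN^2\frac{\log\varDelta}{\varDelta},&\text{always, where }\varDelta=\min\{D,\sqrt N\},\\[2pt]
CN/D,&\text{if }N\geq D^{A},\\[2pt]
CN/D^2,&\text{if }N\geq D^{AD}.
\end{cases}
\end{equation}
The first bound (Theorem~\ref{thm.all}) resolves the problem of~\cite{BFJM}. It is $O(N^2)$ for every $D$, and $o(N^2)$ as $D\to\infty$. We prove it in Section~3 by choosing layers at random and then correcting their error exactly. The other two bounds (Theorem~\ref{thm.main}) are proved in Section~4 by joining many small weighted harmonic frames. By~\eqref{eq.Gerzon}, the last is optimal up to the value of $C$. Along the way we settle the case $(D,N,R)=(2,5,3)$ that was left open in~\cite{BFJM} (Example~\ref{ex.253}). We do not determine the order of $R_\bbF(D,N)$ when $N<D^{AD}$; see Problem~\ref{prob}.

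\section{Preliminaries}

We write $[N]=\{1,\dotsc,N\}$, and $\brI$ and $\brJ$ for identity and all-ones matrices. Matrices carry the Frobenius inner product, and $\abs{\bs G}^2$ is the entrywise squared modulus of $\bs G$. All constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ are absolute. We make no attempt to optimize them.

We use three facts from~\cite[Theorem~4.1]{BFJM}. First, unit vectors that satisfy~\eqref{eq.SUNTF} automatically have tight layers. Second, for $D<N$, a $\SUNTF_\bbF(D,N,R)$ yields a $\SUNTF_\bbF(N-D,N,R)$. Third, SUNTFs with the same $(D,N)$ can be \textit{stacked}, which adds their numbers of layers. Given $R$ layers of unit vectors, let
\[
\bs K(n,n'):=\sum_{r=1}^R\bigl(\abs{\ip{\bs\varphi_{r,n}}{\bs\varphi_{r,n'}}}^2-\tfrac1D\bigr).
\]
By the first fact, they form a SUNTF if and only if
\begin{equation}
\label{eq.K}
\bs K=c(\brI-\tfrac1N\brJ),\qquad c:=\tfrac{R(D-1)N}{D(N-1)}\in[\tfrac R2,R].
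\end{equation}
The diagonal entries of~\eqref{eq.K} hold for any unit vectors.

When $\bbF=\bbR$ and $D=2$, we represent $\bs\varphi=\pm(\cos\theta,\sin\theta)$ by the unimodular number $z=\exp(2\rmi\theta)$. Then
\begin{equation}
\label{eq.plane}
\ip{\bs\varphi}{\bs\varphi'}^2-\tfrac12=\tfrac12\real(z\overline{z'}).
\end{equation}

The next two lemmas are known, and we recall their short proofs in the appendix. The second is Wilson's lemma on cyclotomic classes~\cite{Wilson}, with a bound obtained from Weil's theorem as in~\cite{BP}.

\begin{lemma}[Folklore]
\label{lem.Horn}
A positive semidefinite (PSD) operator on $\bbR^D$ with integer trace $n$ and rank at most $n$ is the frame operator of $n$ unit vectors.
\end{lemma}

\begin{lemma}[\cite{Wilson,BP}]
\label{lem.Wilson}
Let $m\equiv1\bmod e$ be a prime with $m>(2je^j)^2$. For any distinct $a_1,\dotsc,a_j\in\bbF_m$ and any cosets $\mathcal C_1,\dotsc,\mathcal C_j$ of the subgroup of index $e$ in $\bbF_m^\times$, some $s\in\bbF_m$ has $s-a_i\in\mathcal C_i$ for all $i$.
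\end{lemma}

We also use the following published results.
\begin{enumerate}
\item[(F1)]
There is an absolute $A_0$ such that, if $q\geq2$ and $y\geq q^{A_0}$, each reduced residue class modulo $q$ contains a prime in $(y-y^{0.95},y]$. This is a consequence of~\cite[Theorem~1.1]{TZ}.
\item[(F2)]
Every sufficiently large odd $n$ is a sum of three primes, each exceeding $n/4$. See~\cite[Theorem~1.1]{MMS} for a stronger statement.
\item[(F3)]
For an odd prime $p$ there is a real Hadamard matrix of order $2(p+1)$, and one of order $p+1$ if $p\equiv3\bmod4$~\cite{Paley}.
\item[(F4)]
A sum of independent mean-zero random variables, each bounded by $2$ in modulus and with total variance $\sigma^2$, has $L^q$ norm $O(\sigma\sqrt q+q)$ for $q\geq2$. This is the moment form of Bernstein's inequality.
\item[(F5)]
Let $\bs S_i$ be finitely many independent random matrices, each taking finitely many values, let $\epsilon_i$ be independent uniform signs, and let $H(\bs X)=\sum_i\abs{\ip{\bs X}{\bs S_i}}$. With suprema over any bounded set, symmetrization and contraction~\cite[Chapters~4 and~6]{LT} give
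\[
\bbE\sup_{\bs X}\bigl(\bbE H(\bs X)-H(\bs X)\bigr)\leq4\,\bbE\sup_{\bs X}\Bigl|\Bigl\langle\bs X,\sum_i\epsilon_i\bs S_i\Bigr\rangle\Bigr|.
\]
\end{enumerate}

\section{Existence for all parameters}

We first treat the one case that our general argument omits.

\begin{example}
\label{ex.253}
Choose unimodular $z_1,z_2,z_3$ with sum $\sqrt{3/2}$, and conjugate unimodular $z_4,z_5$ with sum $-\sqrt{3/2}$. Form three layers by cycling $z_1,z_2,z_3$ while fixing $z_4,z_5$. The average of $\real(z_n\overline{z_{n'}})$ over the layers is
\[
\tfrac16(\tfrac32-3),\qquad \tfrac12(\tfrac32-2),\qquad -\tfrac16\cdot\tfrac32,
\]
for a pair within $\{1,2,3\}$, the pair $\{4,5\}$, and a mixed pair, respectively. Each equals $-\frac14$, so~\eqref{eq.plane} gives~\eqref{eq.SUNTF} with $\varLambda=\frac38$. Thus a $\SUNTF_\bbR(2,5,3)$ exists. Stacking it with copies of the $\SUNTF_\bbR(2,5,2)$ of~\cite[Example~3.3]{BFJM}, and using~\eqref{eq.Gerzon}, gives $R_\bbR(2,5)=2$.
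\end{example}

Averaging a UNTF over all permutations of its vectors gives a SUNTF~\cite[Theorem~4.1(e)]{BFJM}, so random permutations give an approximate one. Perturbing an approximate design into an exact one is an established strategy~\cite{SZ,Kane}. To carry it out efficiently, we construct pairs of layers whose contribution to~\eqref{eq.SUNTF} is an affine function of many parameters.

Let $2\leq D\leq N/2$ with $(D,N)\neq(2,5)$, and put
\[
\ell:=\max\bigl\{1,\bigl\lfloor\tfrac{N}{2\max\{D,4\}}\bigr\rfloor\bigr\},\qquad
j_0:=\max\{1,\lfloor\tfrac D4\rfloor\}.
\]
A \textit{switch} is a list $(a_\alpha,a'_\alpha,b_\alpha,b'_\alpha)_{\alpha\in[\ell]}$ of $4\ell$ distinct members of $[N]$. Writing $(\bs\delta_n)$ for the standard basis, its matrix is
\[
\bs S:=\bs u\bs v^*+\bs v\bs u^*,\qquad
\bs u:=\sum_\alpha(\bs\delta_{a_\alpha}-\bs\delta_{a'_\alpha}),\qquad
\bs v:=\sum_\alpha(\bs\delta_{b_\alpha}-\bs\delta_{b'_\alpha}).
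\]
It lies in the space $\calV$ of real symmetric $N\times N$ matrices with zero diagonal and zero row sums.

\begin{lemma}
\label{lem.switch}
Given $j\in[j_0]$ disjoint switches with matrices $\bs S_i$, there is a matrix $\bs F$ with the following property. For each $(t_i)\in[-1,1]^j$, there are two $N$-vector UNTFs for $\bbR^D$ whose Gram matrices satisfy $\abs{\bs G_1}^2+\abs{\bs G_2}^2=\bs F+\sum_it_i\bs S_i$.
\end{lemma}

\begin{proof}
Choose $j$ mutually orthogonal planes in $\bbR^D$ and write $t_i=\cos2\theta_i$. Give the indices $a_\alpha,a'_\alpha,b_\alpha,b'_\alpha$ of the $i$th switch the unit vectors of the $i$th plane at angles $0,\frac\pi2,\theta_i,\theta_i+\frac\pi2$, respectively. Whatever the $\theta_i$, these vectors have frame operator $2\ell\bs\varPi$, where $\bs\varPi$ projects onto the sum of the planes.

The operator $\frac ND\brI-2\ell\bs\varPi$ is PSD with trace $N-4j\ell$, and its rank is at most this trace. Indeed, for $N\geq8$ the trace is at least $N/2\geq D$. For $N\leq7$ the trace is $N-4$, while the rank is $D-2$ if $N=2D$ and $D$ otherwise; only $(2,5)$ fails. So Lemma~\ref{lem.Horn} completes our vectors to a UNTF using vectors that do not depend on the $\theta_i$.

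For the second UNTF, keep the completing vectors and rotate each of the others by $\frac\pi2$ in its plane. Consider squared inner products summed over the two frames. A completing vector and a vector in the $i$th plane give the squared norm of the projection of the former onto that plane. The only sums that depend on $\theta_i$ pair an index $a_\alpha$ or $a'_\alpha$ with an index $b_\beta$ or $b'_\beta$ of the $i$th switch. These equal $1+t_i\bs S_i(n,n')$.
\end{proof}

The proof below shows that random switches can cancel the sampling error. It bounds a nonnegative empirical process from below, in the manner of the small-ball method~\cite{Mendelson}.

\begin{theorem}
\label{thm.all}
There is an absolute constant $C$ such that, if $2\leq D\leq N-2$ and $\varDelta:=\min\{D,N-D,\sqrt N\}$, then a $\SUNTF_\bbR(D,N,R)$ exists for every integer $R\geq CN^2(\log\varDelta)/\varDelta$. In particular, $R_\bbF(D,N)$ is finite for both fields and all $N\geq D\geq2$.
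\end{theorem}

\begin{proof}
Orthonormal bases and regular simplices cover $N\in\{D,D+1\}$. By Naimark complements and Example~\ref{ex.253}, we may assume $D\leq N/2$ and $(D,N)\neq(2,5)$. Put
\[
M:=\lfloor\tfrac R2\rfloor,\qquad
\varGamma:=\min\{j_0,\lfloor\sqrt N\rfloor\},\qquad
j:=\lfloor j_0/\varGamma\rfloor,\qquad
q:=2+2\log D.
\]
Then $\varGamma\asymp\varDelta$, $q\lesssim\log\varDelta$, $\ell\asymp N/D$ and $\varGamma j\ell\asymp N$. So we may assume that
\begin{equation}
\label{eq.M}
M\varGamma\geq C_1N^2q
\end{equation}
for an absolute constant $C_1$ as large as we please. For $\bs X\in\calV$, let $\norm{\bs X}_s^s$ be the average of $\abs{\bs X(n,n')}^s$ over $n\neq n'$. Let $q'$ be the exponent conjugate to $q$. Since $D^{2/q}\leq3$, H\"older's inequality gives
\begin{equation}
\label{eq.Holder}
\norm{\bs X}_{q'}\leq\norm{\bs X}_1^{1-2/q}\norm{\bs X}_2^{2/q}\leq3\max\{\norm{\bs X}_1,\tfrac1D\norm{\bs X}_2\}.
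\end{equation}

Apply Lemma~\ref{lem.switch} to $\varGamma j$ disjoint switches indexed by $(\gamma,i)\in[\varGamma]\times[j]$. For each $r\in[M]$, relabel $[N]$ by an independent uniform permutation, obtaining matrices $\bs F_r$ and $\bs S_{r,\gamma,i}$. Let $\bs F_0$ be zero if $R$ is even, and $\abs{\bs G}^2$ for the Gram matrix $\bs G$ of a fixed UNTF if $R$ is odd. Every UNTF has $\abs{\bs G}^2$ with unit diagonal and row sums $N/D$, so
\[
\bs E:=\sum_{r=0}^M\bs F_r-R\bigl((1-\varLambda)\brI+\varLambda\brJ\bigr)\in\calV.
\]
It suffices to write $-\bs E=\sum t_{r,\gamma,i}\bs S_{r,\gamma,i}$ with coefficients in $[-1,1]$. By the separating hyperplane theorem, this is possible if
\begin{equation}
\label{eq.dual}
H(\bs X):=\sum_{r,\gamma,i}\abs{\ip{\bs X}{\bs S_{r,\gamma,i}}}\geq\abs{\ip{\bs X}{\bs E}}
\quad\text{for all }\bs X\in\calV.
\end{equation}

Call the set of indices used by the $j$ switches with a given $(r,\gamma)$ a \textit{cell}. Let $\bbE_0$ denote expectation conditional on all $M\varGamma$ cells. Under this conditioning, each switch is uniformly distributed in its cell, and different cells are independent. We bound $\bbE_0H$ from below, then its deviation, and then $\bs E$.

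\textit{The conditional mean.}
A given four-element set lies in some cell of the $r$th permutation with probability $\gtrsim\varGamma^{-3}$. Moreover, \eqref{eq.M} gives $M\gtrsim C_1\varGamma^3\log N$: this is clear if $\varGamma\leq N^{1/4}$, and otherwise $q\gtrsim\log N$ and $\varGamma^4\leq N^2$. By Chernoff's bound and a union bound, with probability at least $0.9$ every four-element set lies in at least half its expected number of cells. Call this event $\mathcal A$.

For distinct $a,a',b,b'$, let $Y:=\bs X(a,b)-\bs X(a',b)-\bs X(a,b')+\bs X(a',b')$. If this quadruple is uniform in $[N]$, the zero diagonal and row sums of $\bs X$ give
\[
\bbE(Y\mid a,b)=\bigl(1+\tfrac2{N-2}+\tfrac2{(N-2)(N-3)}\bigr)\bs X(a,b),
\]
so $\bbE\abs{Y}^s\geq\norm{\bs X}_s^s$ for $s\geq1$. If we instead draw the quadruple uniformly from a cell, then on $\mathcal A$,
\begin{equation}
\label{eq.cells}
\sum_{\text{cells}}\bbE_0\abs{Y}^s\geq\tfrac12M\varGamma\norm{\bs X}_s^s
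\quad\text{for all }\bs X\in\calV.
\end{equation}

Now consider one switch. Let $Y_{\alpha\beta}$ be the value of $Y$ at $(a_\alpha,a'_\alpha,b_\beta,b'_\beta)$, and let $V:=(\sum_{\alpha,\beta}Y_{\alpha\beta}^2)^{1/2}$. Then $\ip{\bs X}{\bs S}=2\sum_{\alpha,\beta}Y_{\alpha\beta}$. Exchanging $a_\alpha$ with $a'_\alpha$, or $b_\beta$ with $b'_\beta$, preserves the conditional distribution and negates a row or column of $(Y_{\alpha\beta})$. Two applications of Khintchine's inequality therefore give $\bbE_0\abs{\ip{\bs X}{\bs S}}\gtrsim\bbE_0V$.

Cauchy--Schwarz gives $V\geq\ell^{-1}\sum\abs{Y_{\alpha\beta}}$. Also $V\leq2N\norm{\bs X}_2$, because no entry of $\bs X$ is used twice, and so $V\geq\sum Y_{\alpha\beta}^2/(2N\norm{\bs X}_2)$ when $\bs X\neq\bs0$. Summing over switches and using~\eqref{eq.cells} and~\eqref{eq.Holder}, we find that on $\mathcal A$,
\begin{equation}
\label{eq.mean}
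\bbE_0H(\bs X)\gtrsim jM\varGamma\ell\max\{\norm{\bs X}_1,\tfrac\ell N\norm{\bs X}_2\}\gtrsim MN\norm{\bs X}_{q'}.
\end{equation}

\textit{The deviation.}
Fix $i\in[j]$. The matrices $\bs S_{r,\gamma,i}$ are conditionally independent, so (F5) applies to them given the cells. Without conditioning, each entry of $\sum_{r,\gamma}\epsilon_{r,\gamma}\bs S_{r,\gamma,i}$ is a sum of $M$ independent symmetric variables with values in $\{0,\pm1\}$, each of variance $O(\varGamma\ell^2/N^2)$. Using (F4), summing over $i$, and applying~\eqref{eq.M} gives
\begin{equation}
\label{eq.deviation}
\bbE\sup_{\norm{\bs X}_{q'}\leq1}\bigl(\bbE_0H(\bs X)-H(\bs X)\bigr)
\lesssim jN^2\bigl(\tfrac\ell N\sqrt{qM\varGamma}+q\bigr)\lesssim\frac{MN}{\sqrt{C_1}}.
\end{equation}

\textit{The error.}
For $r\geq1$, each off-diagonal entry of $\bs F_r$ lies in $[0,2]$ and has mean $2\varLambda\leq2/D$, hence variance at most $4/D$. By (F4), \eqref{eq.M} and $\varGamma\leq D$,
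\begin{equation}
\label{eq.error}
\bbE\sup_{\norm{\bs X}_{q'}\leq1}\abs{\ip{\bs X}{\bs E}}\leq N^2\,\bbE\norm{\bs E}_q
\lesssim N^2\bigl(\sqrt{qM/D}+q\bigr)\lesssim\frac{MN}{\sqrt{C_1}}.
\end{equation}

Both suprema are nonnegative. By Markov's inequality, with probability at least $0.7$ the event $\mathcal A$ occurs and both are at most ten times their means. For large $C_1$, \eqref{eq.mean}--\eqref{eq.error} then imply~\eqref{eq.dual}.
\end{proof}

\section{Weighted harmonic layers}

To approach~\eqref{eq.Gerzon}, we split the $N$ indices into roughly $\sqrt N$ classes and put a harmonic frame on each class. Difference families make the squared inner products within a class constant on average, and modulations do the same between classes. Unmodified, this gives the value $\frac1D$ between classes, which is slightly larger than $\varLambda$. We correct it by perturbing the weights of the coordinates, and so we need difference families that tolerate such perturbations.

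Throughout, $h:=\lfloor D/2\rfloor$, and $\calD$ consists of $\pm1,\dotsc,\pm h$, together with $0$ if $D$ is odd. We identify $\bbR^D$ with the real Euclidean space of all $\bs\varphi\in\bbC^\calD$ such that $\bs\varphi(-d)=\overline{\bs\varphi(d)}$. A function $s$ on $\calD$ is \textit{even} if $s(-d)=s(d)$ and \textit{odd} if $s(-d)=-s(d)$.

\subsection{Weighted difference families}

\begin{definition}
\label{def.template}
A \textit{template} for $D\geq3$ consists of positive integers $e,B,m_0$, nonnegative numbers $(\beta_b)_{b\in[B]}$ with sum $1$, and even unit vectors $(\bs v_b)_{b\in[B]}$ in $\bbR^\calD$, each with entries summing to $0$, that have the following property. For each prime $m\geq m_0$ with $m\equiv1\bmod2e$, there are odd injections $s_{b,l}:\calD\to\bbF_m$, for $b\in[B]$ and $l\in[\frac{m-1}e]$, such that both
\begin{equation}
\label{eq.template}
\sum_{\substack{b,l,d,d'\\s_{b,l}(d)-s_{b,l}(d')=\xi}}1
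\qquad\text{and}\qquad
\sum_{\substack{b,l,d,d'\\s_{b,l}(d)-s_{b,l}(d')=\xi}}\beta_b\bs v_b(d)\bs v_b(d')
\end{equation}
are independent of $\xi\in\bbF_m^\times$.
\end{definition}

The first condition says that the images of the $s_{b,l}$ form a difference family. The first sum then equals $BD(D-1)/e$, so $B/e\geq D^{-2}$. Our SUNTFs will have $O(BN/e)$ layers, so we want templates that nearly attain this bound. Both constructions below add weights to cyclotomic difference families of Wilson~\cite{Wilson}.

\begin{lemma}
\label{lem.templates}
\begin{enumerate}
\item[(a)] Each $D\geq6$ has a template with $e=2h$, $B=2$ and $m_0=1$.
\item[(b)] Each $D\geq3$ has a template with $BD(D-1)\leq80e$ and $e,B,m_0\leq D^{O(D)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ generate $\bbF_m^\times$.

(a) Let $\gamma\in\bbF_m^\times$ have order $2h$. Put $s(\pm i):=\pm\gamma^i$ for $i\in[h]$, $s(0):=0$, and $s_{b,l}:=\omega^ls$. The nonzero values of $s$ form the group $\langle\gamma\rangle$, and the $\omega^l$ represent its cosets. Let $\theta(\gamma^i):=\exp(2\pi\rmi i/h)$ and $\theta(0):=0$. Let $\bs v_1$ and $\bs v_2$ be the real and imaginary parts of $h^{-1/2}\theta\circ s$, and let $\beta_1=\beta_2=\frac12$. These are even unit vectors with sum zero, as $h\geq3$.

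The total weight of a pair $(a,a')$ of values of $s$ is $\frac1{2h}\real(\theta(a)\overline{\theta(a')})$. It is unchanged when both are multiplied by $\gamma$. Thus each sum in~\eqref{eq.template} is $\frac1{2h}$ times the corresponding sum over all multipliers in $\bbF_m^\times$, which does not depend on $\xi$.

(b) For $D=3$, take $e=B=m_0=1$, $\bs v_1=6^{-1/2}(1,-2,1)$ and $s_{1,l}(d)=\omega^ld$. Now let $D\geq4$, and put
\[
g:=\lfloor\tfrac D4\rfloor,\qquad e:=2D(D-1)g^2(2g+1),\qquad B:=160g^2(2g+1),
\]
so that $BD(D-1)=80e$. Let $\bs v(d)$ be $1$ for $1\leq\abs d\leq g$, be $-1$ for $g<\abs d\leq2g$, and be $0$ otherwise. Assign each \textit{level} $j\in[2g]$ to exactly $2D(D-1)$ indices $b\in[B]$, and level $0$ to the rest. This is possible because $D\leq4g+3$ gives $4gD(D-1)\leq56g^2(2g+1)$. Take $\bs v_b:=\bs v/\norm{\bs v}$ and $\beta_b$ proportional to the level of $b$. Define the \textit{value} of a triple $(b,d,d')$ with $d\neq d'$ to be the level of $b$ times $\bs v(d)\bs v(d')$.

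Let $\mathcal H$ be the subgroup of index $e$ in $\bbF_m^\times$; it contains $-1$. We seek odd injections $s_b$ such that each coset of $\mathcal H$ contains $s_b(d)-s_b(d')$ for exactly $80$ triples, of total value $-4$. Then $s_{b,l}:=\omega^{el}s_b$ has the required property.

We first sort triples into \textit{packets} of four. For each $b$, each $1\leq i<i'\leq h$ and each sign $\epsilon$, the four triples whose difference is formally $\pm(s_b(i)+\epsilon s_b(i'))$ make an \textit{ordinary} packet. Every level occurs an even number of times, so we can match the indices $b$ in pairs of equal level. For each matched pair and each $i\in[h]$, the four triples with $(d,d')=\pm(i,-i)$ make a \textit{diagonal} packet. When $D$ is odd, the corresponding eight triples with $\{d,d'\}=\{0,i\}$ or $\{0,-i\}$ make its \textit{shadow}, which has value $0$. If a diagonal packet is placed in a coset $\mathcal C$, its shadow must be placed in $2^{-1}\mathcal C$.

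Any such placement can be realized when $m\geq m_0:=(2De^D)^2+1$. Indeed, choose $s_b(1),\dotsc,s_b(h)$ in turn. The placement prescribes the cosets of $s_b(i)$ and of $s_b(i)\pm s_b(i')$ for $i'<i$. These are at most $D$ conditions with distinct shifts, so Lemma~\ref{lem.Wilson} applies.

It remains to place the packets. In this paragraph we count in units of $2D(D-1)$. For each $j\in[2g]$ there are $2g^2-g$ packets of value $4j$, and $2g^2$ packets of value $-4j$; the latter are all ordinary. All other packets have value $0$. Form two kinds of \textit{bundles}:
\begin{itemize}
\item for $0\leq j<2g$, form $g(2g-j)$ bundles, each with one packet of value $-4(j+1)$ and, if $j>0$, one of value $4j$;
\item for $1\leq j\leq2g$, form $g(j-1)$ bundles, each with one packet of value $4j$ and one of value $-4j$.
\end{itemize}
This uses each packet of nonzero value exactly once. There are $g^2(2g+1)$ bundles of the first kind, each of value $-4$, and $g^2(2g-1)$ of the second kind, each of value $0$.

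So there are exactly $e$ bundles of the first kind. Give each coset one of them, and at most one bundle of the second kind. Each coset now has value $-4$ and at most four packets, at most two of which are diagonal. Next spread the diagonal packets of value $0$ as evenly as possible. There are at most $Bh/2$ of them, so each coset receives at most $4$ if $D$ is odd and at most $7$ if $D$ is even. Including shadows, each coset now holds at most $16+16+8(2+4)=80$ triples if $D$ is odd, and at most $44$ if $D$ is even. All these loads are multiples of $4$, and there are $80e$ triples in total. The remaining ordinary packets, all of value $0$, therefore fill every coset to exactly $80$.
\end{proof}

\subsection{Stratified frames from weighted difference families}

Fix $D\geq3$ and a template, or let $D=2$ and put $e=B=m_0=\beta_1=1$. Let $Z:=\max\{D,e,B,m_0\}$ and $Q:=125h^3$. In this subsection we assume that $N$ is \textit{large}, meaning that $N\geq Z^{A_1}$ for a sufficiently large absolute constant $A_1$.

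We use three class sizes. For $D\geq3$, use (F1) to fix distinct primes $m_2,m_3\equiv1\bmod2e$ with
\begin{equation}
\label{eq.small}
\max\{m_0,32e,23BD^2\}\leq m_2,m_3\leq Z^{O(1)}.
\end{equation}
For $D=2$, take $m_2=128$ and $m_3=129$, which also satisfy~\eqref{eq.small}. Call an integer $m\in[3\sqrt{eN},4\sqrt{eN}]$ \textit{admissible} if either
\begin{itemize}
\item $D\geq3$ and $m$ is a prime congruent to $1$ modulo $(m_2-1)(m_3-1)$, or
\item $D=2$ and $m-1$ is a prime congruent to $3$ modulo $4$.
\end{itemize}
Given an admissible $m$, put $m_1:=m$, $L:=(m-1)/e$ and $k_1:=\lfloor N/m\rfloor-1$. As $N-k_1m\in[m,2m)$ is large and $m_2,m_3$ are coprime, we can write
\[
N=N_1+N_2+N_3,\qquad N_j=k_jm_j,\qquad k_2\geq Q,\qquad Q\leq k_3<Q+m_2.
\]
Here $k_2+k_3\leq m/(16e)\leq N/m$. So $k:=k_1+k_2+k_3$ satisfies
\begin{equation}
\label{eq.k}
k\leq2N/m\leq L/2.
\end{equation}
Partition $[N]$ into $k$ classes indexed by $\calX:=\calX_1\sqcup\calX_2\sqcup\calX_3$, where $\calX_j$ is a copy of $\bbZ_{k_j}$ and each class $x\in\calX_j$ has size $m(x):=m_j$.

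Most of our layers will come in large batches. To reach every value of $R$, we also use $E$ \textit{extra layers}, where $0\leq E\leq k_1/Q^2$. In each of these, all members of a class receive the same vector. Define an odd injection $u:\calD\to\bbZ$ by $u(i):=1+5i+25hi^2$ for $i\in[h]$. Each difference $u(d)-u(d')$ with $d\neq d'$ has modulus less than $Q/2$ and arises from at most two pairs $(d,d')$. To see this, read off its digits in the mixed base $1,5,25h$. They are the sums of $\operatorname{sgn}(i)$, $i$ and $i\abs{i}$ over $i\in\{d,-d'\}$, and they determine this multiset.

For $0\leq r<E$, the $r$th extra layer gives the class $x\in\calX_j$ the vector
\[
\bigl(D^{-1/2}\exp(2\pi\rmi\,\tau_{r,j}u(d)x/k_j)\bigr)_{d\in\calD},
\qquad\tau_{r,1}:=1+Qr,\quad\tau_{r,2}:=\tau_{r,3}:=1.
\]
Let $\bs K_0\in\bbR^{\calX\times\calX}$ be the contribution of the extra layers to $\bs K$, regarded as a matrix indexed by classes. By~\eqref{eq.K}, the contribution of the other layers, averaged over each pair of classes, has to be
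\begin{equation}
\label{eq.W}
\bs W:=c\bigl(\diag(\tfrac1{m(x)})_{x\in\calX}-\tfrac1N\brJ\bigr)-\bs K_0.
\end{equation}
The next lemma splits $\bs W$ into pieces of bounded rank with prescribed diagonals. Its last step resembles spectral tetris~\cite{CFMWZ}.

\begin{lemma}
\label{lem.split}
Suppose $c\geq12N/D^2$. Let $(\lambda_t)$ be finitely many numbers in $[0,\frac1{2k}]$ with sum $1$. Then $\bs W=\sum_t\bs W_t$, where each $\bs W_t$ is real and PSD, has rank at most $22$, and has $\bs W_t(x,x)=\lambda_t\bs W(x,x)$ for all $x$.
\end{lemma}

\begin{proof}
For $\nu\in\bbZ_{k_j}$, let $\bs\chi_{j,\nu}\in\bbC^\calX$ equal $\exp(2\pi\rmi\nu x/k_j)$ on $\calX_j$ and vanish elsewhere. Expanding the squared inner products gives
\[
\bs K_0=\tfrac1{D^2}\sum_r\sum_{d\neq d'}\bs f\bs f^*,\qquad
\bs f=\bs f_1+\bs f_2+\bs f_3,\qquad
\bs f_j:=\bs\chi_{j,\,\tau_{r,j}(u(d)-u(d'))}.
\]
Let $\mu_{j,\nu}$ count the triples $(r,d,d')$ with $\bs f_j=\bs\chi_{j,\nu}$. The integers $\tau_{r,j}(u(d)-u(d'))$ are nonzero and have modulus less than $k_j/2$. So $\mu_{j,0}=0$, and two of them agree modulo $k_j$ only if they are equal. For $j=1$, such an integer determines $u(d)-u(d')$ by reduction modulo $Q$, and hence determines $r$. Thus $\mu_{1,\nu}\leq2$. For $j\in\{2,3\}$ we have $\mu_{j,\nu}\leq2E\leq N/m$ and $N_j<2m$. In all cases $\mu_{j,\nu}\leq2N/N_j$, and so
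\[
a_{j,\nu}:=\tfrac c{N_j}-\tfrac{3\mu_{j,\nu}}{D^2}\in\bigl[\tfrac c{2N_j},\tfrac c{N_j}\bigr].
\]

We have $\diag(1/m(x))=\sum_{j,\nu}N_j^{-1}\bs\chi_{j,\nu}^{}\bs\chi_{j,\nu}^*$ and
$3\sum_j\bs f_j^{}\bs f_j^*-\bs f\bs f^*=\sum_{j<j'}(\bs f_j-\bs f_{j'})(\bs f_j-\bs f_{j'})^*$.
Since $\bs W$ is real, it follows that
\begin{align*}
\bs W={}&c\Bigl(\sum_j\tfrac1{N_j}\bs\chi_{j,0}^{}\bs\chi_{j,0}^*-\tfrac1N\brJ\Bigr)
+\sum_j\sum_{\nu\neq0}a_{j,\nu}\real(\bs\chi_{j,\nu}^{}\bs\chi_{j,\nu}^*)\\
&+\sum_r\sum_{d\neq d'}\tfrac1{D^2}\real\sum_{j<j'}(\bs f_j-\bs f_{j'})(\bs f_j-\bs f_{j'})^*.
\end{align*}
This writes $\bs W$ as the sum of five families of real PSD matrices. The first is a single matrix, which is PSD by Cauchy--Schwarz and has rank $2$. The next three, one for each $j$, have members of rank at most $2$. The last, omitted if $E=0$, has $ED(D-1)\leq k$ members of rank at most $4$, all with the same diagonal. In each family $(\bs A_i)$, the diagonal of $\bs A_i$ is $p_i$ times that of $\sum_i\bs A_i$, where $p_i\geq\frac1{2k}$ and $\sum_ip_i=1$.

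For each family, partition $[0,1]$ into intervals $I_i$ of lengths $p_i$, and also into intervals $I'_t$ of lengths $\lambda_t$. Assign to $t$ the matrix $\sum_i\abs{I_i\cap I'_t}\,p_i^{-1}\bs A_i$. These matrices sum to $\sum_i\bs A_i$, and the $t$th has $\lambda_t$ times its diagonal. Each involves at most two of the $\bs A_i$, because $\lambda_t\leq p_i$. Summing over the families gives $\bs W_t$, of rank at most $2+3\cdot4+8=22$.
\end{proof}

\begin{lemma}
\label{lem.join}
There is a positive integer $\kappa=O(1)$, equal to $2$ if $D\geq3$, with the following property. If $N$ is large, $m$ is admissible, and $a\geq32N/m$ and $0\leq E\leq k_1/Q^2$ are integers, then a $\SUNTF_\bbR(D,N,44\kappa BLa+E)$ exists.
\end{lemma}

\begin{proof}
Let $P:=\kappa a$ and $R:=44BLP+E\leq45BLP$. As $BL\geq(m-1)/D^2$, we have $c\geq R/2\geq12N/D^2$. For $t=(b,l)\in[B]\times[L]$ put $\lambda_t:=\beta_b/L$. By~\eqref{eq.k}, Lemma~\ref{lem.split} applies, and we can write $\bs W_t=\sum_{i=1}^{22}\bs y_{t,i}^{}\bs y_{t,i}^*$ with $\bs y_{t,i}\in\bbR^\calX$. Call the $44$ vectors $\bs\eta=\pm\bs y_{t,i}/\sqrt{2P}$, counted with multiplicity, the \textit{perturbations} for $t$. They satisfy
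\begin{equation}
\label{eq.moments}
\sum_{\bs\eta}\bs\eta=\bs0,\qquad P\sum_{\bs\eta}\bs\eta\bs\eta^*=\bs W_t.
\end{equation}
Since $\bs W(x,x)\leq c/m(x)\leq R/m(x)$, condition~\eqref{eq.small} gives
\begin{equation}
\label{eq.size}
\bs\eta(x)^2\leq\tfrac{R}{2PLm(x)}\leq\tfrac{23B}{m(x)}\leq\tfrac1{D^2}.
\end{equation}

We will construct $P$ layers of unit vectors for each pair $(t,\bs\eta)$ such that:
\begin{enumerate}
\item[(i)] these $P$ layers contribute $P\bs\eta(x)\bs\eta(x')$ to $\bs K(n,n')$ whenever $n$ and $n'$ lie in distinct classes $x$ and $x'$;
\item[(ii)] all $44BLP$ layers together contribute $\bs W(x,x)\brJ+\alpha_x(\brI-\frac1{m(x)}\brJ)$ to the diagonal block of $\bs K$ for the class $x$, for some scalar $\alpha_x$.
\end{enumerate}
This suffices. After adding the extra layers, (i), \eqref{eq.moments} and~\eqref{eq.W} show that every entry of $\bs K$ between distinct classes is $-c/N$. The block for the class $x$ becomes $c(\frac1{m(x)}-\frac1N)\brJ+\alpha_x(\brI-\frac1{m(x)}\brJ)$. Its diagonal entries equal $c(1-\frac1N)$ because the vectors have unit norm. Hence $\alpha_x=c$, which gives~\eqref{eq.K}.

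\textit{The case $D\geq3$.}
Here $P=2a$ with $a\geq16k$. Write $P$ as a sum of two odd numbers, each at least $a-1$. By (F2), $P$ is then a sum of six primes, each greater than $k$ and so greater than $D$. We construct $p$ layers for each of these primes $p$.

Fix a bijection $\iota:\calX\to[k]$ and identify the class $x$ with $\bbF_{m(x)}$. For $t=(b,l)$, let $s_t^x$ be the injection that the template provides for the prime $m(x)$ and the index $(b,l)$, with $l$ read modulo $(m(x)-1)/e$. This modulus divides $L$, so the sums~\eqref{eq.template} for $(s_t^x)_t$ are still independent of $\xi$. Put
\[
w_x(d):=\tfrac1D+\bs\eta(x)\bs v_b(d).
\]
These weights are even, sum to $1$, and are nonnegative by~\eqref{eq.size}. In the layer indexed by $r\in\bbZ_p$, give the member $n$ of the class $x$ the real unit vector
\[
\bs\varphi_{r,x,n}(d):=\sqrt{w_x(d)}\,\exp\Bigl(2\pi\rmi\Bigl(\frac{s_t^x(d)n}{m(x)}+\frac{r\iota(x)d}p\Bigr)\Bigr).
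\]
If $x\neq x'$ and $d\neq d'$, then $p$ does not divide $(\iota(x)-\iota(x'))(d-d')$. So summing over $r$ removes all cross terms:
\[
\sum_{r\in\bbZ_p}\abs{\ip{\bs\varphi_{r,x,n}}{\bs\varphi_{r,x',n'}}}^2
=p\sum_dw_x(d)w_{x'}(d)=p\bigl(\tfrac1D+\bs\eta(x)\bs\eta(x')\bigr).
\]
This proves (i). Within the class $x$, write $\psi(\xi):=\exp(2\pi\rmi\,\xi(n'-n)/m(x))$. Then
\[
\abs{\ip{\bs\varphi_{r,x,n}}{\bs\varphi_{r,x,n'}}}^2-\tfrac1D
=\bs\eta(x)^2+\sum_{d\neq d'}w_x(d)w_x(d')\,\psi\bigl(s_t^x(d)-s_t^x(d')\bigr).
\]
By~\eqref{eq.moments} and the prescribed diagonal of $\bs W_t$, the sum of this over all $44BLP$ layers is
\[
\bs W(x,x)+\sum_{t=(b,l)}\sum_{d\neq d'}\Bigl(\tfrac{44P}{D^2}+\tfrac{\bs W(x,x)}L\beta_b\bs v_b(d)\bs v_b(d')\Bigr)\psi\bigl(s_t^x(d)-s_t^x(d')\bigr).
\]
By~\eqref{eq.template}, the double sum is a fixed multiple of $\sum_{\xi\neq0}\psi(\xi)$. The latter is $m(x)-1$ if $n=n'$ and $-1$ otherwise. This proves (ii).

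\textit{The case $D=2$.}
We specify vectors by unimodular numbers, as in~\eqref{eq.plane}. Here $k_3\leq252$, and we take $\kappa:=4\cdot127\cdot(129!)^{252}$. By (F2), $2a-3=p_1+p_2+p_3$ for primes $p_i>k$. Placing side by side $k$ rows from Hadamard matrices of orders $2(p_i+1)$ gives pairwise orthogonal vectors $\bs\sigma_x\in\{\pm1\}^{4a}$, for $x\in\calX$. By (F3) there are also Hadamard matrices of orders $m$ and $128$, which we normalize to have an all-ones row. Denote their other rows by $(\bs\epsilon_t)_{t\in[L]}$ and $(\bs\epsilon'_o)_{o\in[127]}$.

Index the $P$ layers for $(t,\bs\eta)$ by $r\in[4a]$, $o\in[127]$, and $252$ permutations of $[129]$. Assign a different one of these permutations, $\pi_x$, to each $x\in\calX_3$. Put $\mu_x:=\sqrt2\,\bs\eta(x)\in[-1,1]$. For $x\in\calX_3$, choose $129$ unimodular numbers $\zeta_x(n)$ with mean $\mu_x$. These exist by continuously deforming the roots of unity to a constant sequence and then rotating. Give the member $n$ of the class $x$ the number
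\[
z=\begin{cases}
\mu_x+\rmi\sqrt{1-\mu_x^2}\,\bs\sigma_x(r)\bs\epsilon_t(n),&x\in\calX_1,\\
\mu_x+\rmi\sqrt{1-\mu_x^2}\,\bs\sigma_x(r)\bs\epsilon'_o(n),&x\in\calX_2,\\
\zeta_x(\pi_x(n)),&x\in\calX_3.
\end{cases}
\]
For distinct classes, the average of $\real(z\overline{z'})$ is $\mu_x\mu_{x'}$. If $x\in\calX_3$ this follows by averaging first over $\pi_x$, and likewise for $x'$. Otherwise it follows from $\bs\sigma_x\perp\bs\sigma_{x'}$. This proves (i).

For $x\in\calX_1$, the total contribution to the diagonal block is
\[
\bs W(x,x)\brJ+\bigl(22P-\tfrac{\bs W(x,x)}L\bigr)\sum_t\bs\epsilon_t^{}\bs\epsilon_t^*,
\qquad\text{where }\sum_t\bs\epsilon_t^{}\bs\epsilon_t^*=m\brI-\brJ.
\]
For $x\in\calX_2\cup\calX_3$, averaging over $o$ or $\pi_x$ shows that each pair $(t,\bs\eta)$ contributes a combination of $\brI$ and $\brJ$ whose entries have mean $P\bs\eta(x)^2$. This proves (ii).
\end{proof}

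Stacking the SUNTFs from two nearby admissible sizes now gives every large number of layers.

\begin{theorem}
\label{thm.main}
There are absolute constants $A$ and $C$ such that the following hold for all $D\geq2$.
\begin{enumerate}
\item[(a)] If $N\geq D^A$, a $\SUNTF_\bbR(D,N,R)$ exists for every integer $R\geq CN/D$.
\item[(b)] If $N\geq D^{AD}$, a $\SUNTF_\bbR(D,N,R)$ exists for every integer $R\geq CN/D^2$. Consequently,
\[
\frac{N-1}{D^2-1}\leq R_\bbC(D,N)\leq R_\bbR(D,N)\leq\frac{CN}{D^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We show that $R_\bbR(D,N)\lesssim BN/e$ whenever $N$ is large. Let $y:=4\sqrt{eN}$. By (F1) there are admissible $m<m'$ with $y^{0.95}\leq m'-m\leq4y^{0.95}$. Put
\[
U:=\tfrac{44\kappa B(m-1)}e,\qquad U':=\tfrac{44\kappa B(m'-1)}e,\qquad a_0:=\lceil32N/m\rceil.
\]
Let $k_1$ be the number associated with $m$. Both $k_1$ and $a_0$ are $\gtrsim y/e$. Since $N$ is large,
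\[
U'-U\leq176\kappa By^{0.95}\leq k_1/Q^2,\qquad \tfrac U{U'-U}\leq y^{0.05}\leq a_0.
\]
Let $R\geq(2U+U')a_0$. Two divisions with remainder give
\[
R-(U+U')a_0=Un+(U'-U)n'+E,
\]
with integers $n\geq a_0$, $0\leq n'\leq a_0$ and $0\leq E<U'-U$. Therefore
\[
R=\bigl(U(a_0+n-n')+E\bigr)+U'(a_0+n').
\]
Lemma~\ref{lem.join}, applied to $m$ and to $m'$, provides a SUNTF for each summand, and we stack them. Finally, $(2U+U')a_0\lesssim BN/e$.

For $D\geq3$, the template of Lemma~\ref{lem.templates}(b) has $B/e\lesssim D^{-2}$ and $Z\leq D^{O(D)}$. Together with the case $D=2$ and~\eqref{eq.Gerzon}, this proves (b). It also proves (a) for $D\leq5$, after enlarging $A$. For $D\geq6$, the template of Lemma~\ref{lem.templates}(a) has $B/e\lesssim D^{-1}$ and $Z=D$, which proves (a).
\end{proof}

The polyphase correspondence of~\cite[Lemma~3.9 and Theorem~3.12]{BFJM} turns this into a statement about filter banks.

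\begin{corollary}
Let $\mathcal G$ be a subgroup of order $R$ and index $D\geq2$ in a finite abelian group $\mathcal H$, and let $N\geq D^{AD}$. If $N\leq RD^2/C$, there are $N$ vectors in $\bbC^{\mathcal H}$ whose $\mathcal G$-translates are orthonormal bases for the subspaces of an ECTFF. If $N>R(D^2-1)+1$, there are no such vectors.
\end{corollary}

\begin{proof}
By that correspondence, such vectors exist exactly when a $\SUNTF_\bbC(D,N,R)$ does. Apply Theorem~\ref{thm.main}(b) and~\eqref{eq.Gerzon}.
\end{proof}

The hypothesis $N\geq D^{AD}$ comes only from the use of Lemma~\ref{lem.Wilson}. A template with $B/e\lesssim D^{-2}$ and $Z\leq D^{O(1)}$ would replace it by a polynomial one. Our methods do not reach the optimal order when $D$ is comparable to a power of $N$, so the following remains open.

\begin{problem}
\label{prob}
Is $R_\bbF(D,N)\asymp1+N/D^2$ throughout the range $2\leq D\leq N/2$? For fixed $D$, is $R_\bbF(D,N)$ asymptotic to the first lower bound in~\eqref{eq.Gerzon} as $N\to\infty$?
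\end{problem}

\appendix
\section{Supplementary proofs}

\begin{proof}[Proof of Lemma~\ref{lem.Horn}]
The case $n=0$ is trivial. Otherwise, pad the nonzero eigenvalues with zeros to a list of length $n$. This list has sum $n$, so it majorizes $(1,\dotsc,1)$. By the Schur--Horn theorem~\cite{Horn}, it is the spectrum of a real symmetric matrix with unit diagonal. That matrix is the Gram matrix of $n$ unit vectors in $\bbR^D$. Their frame operator has the desired spectrum, and an orthogonal transformation makes it the desired operator.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.Wilson}]
Expand the indicator of each $\mathcal C_i$ in the $e$ multiplicative characters of order dividing $e$. The number of solutions becomes $e^{-j}$ times a combination, with unimodular coefficients, of the $e^j$ sums
\[
\sum_{s\notin\{a_1,\dotsc,a_j\}}\ \prod_{i=1}^j\chi_i(s-a_i).
\]
The term in which all characters are trivial is $m-j$. By Weil's bound~\cite[Theorem~5.41]{LN}, every other term has modulus at most $(j-1)\sqrt m+j$. So the number of solutions is at least $me^{-j}-(j-1)\sqrt m-2j$, which is positive when $\sqrt m>2je^j$.
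\end{proof}

\begin{thebibliography}{99}

\bibitem{Bodmann}
B.~G.~Bodmann, Random fusion frames are nearly equiangular and tight, arXiv:1303.5816.

\bibitem{BFJM}
W.~J.~Brinkley, M.~Fickus, J.~Jasper, D.~G.~Mixon, Incoherent filter banks, arXiv:2610.05302.

\bibitem{BP}
M.~Buratti, A.~Pasotti, Combinatorial designs and the theorem of Weil on multiplicative character sums, Finite Fields Appl.\ 15 (2009).

\bibitem{CFMWZ}
P.~G.~Casazza, M.~Fickus, D.~G.~Mixon, Y.~Wang, Z.~Zhou, Constructing tight fusion frames, Appl.\ Comput.\ Harmon.\ Anal.\ 30 (2011).

\bibitem{CHS}
J.~H.~Conway, R.~H.~Hardin, N.~J.~A.~Sloane, Packing lines, planes, etc.: packings in Grassmannian spaces, Exp.\ Math.\ 5 (1996).

\bibitem{FMW}
M.~Fickus, B.~R.~Mayo, C.~E.~Watson, Certifying the novelty of equichordal tight fusion frames, arXiv:2103.03192.

\bibitem{Horn}
A.~Horn, Doubly stochastic matrices and the diagonal of a rotation matrix, Amer.\ J.\ Math.\ 76 (1954).

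\bibitem{Kane}
D.~M.~Kane, Small designs for path connected spaces and path connected homogeneous spaces, arXiv:1112.4900.

\bibitem{King}
E.~J.~King, New constructions and characterizations of flat and almost flat Grassmannian fusion frames, arXiv:1612.05784.

\bibitem{LT}
M.~Ledoux, M.~Talagrand, Probability in Banach Spaces, Springer, 1991.

\bibitem{LN}
R.~Lidl, H.~Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.

\bibitem{MMS}
K.~Matom\"aki, J.~Maynard, X.~Shao, Vinogradov's theorem with almost equal summands, Proc.\ Lond.\ Math.\ Soc.\ 115 (2017); arXiv:1610.02017.

\bibitem{Mendelson}
S.~Mendelson, Learning without concentration, J.\ ACM 62 (2015).

\bibitem{Paley}
R.~E.~A.~C.~Paley, On orthogonal matrices, J.\ Math.\ Phys.\ 12 (1933).

\bibitem{SZ}
P.~D.~Seymour, T.~Zaslavsky, Averaging sets: a generalization of mean values and spherical designs, Adv.\ Math.\ 52 (1984).

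\bibitem{TZ}
J.~Thorner, A.~Zaman, Refinements to the prime number theorem for arithmetic progressions, Math.\ Z.\ 306 (2024); arXiv:2108.10878.

\bibitem{Wilson}
R.~M.~Wilson, Cyclotomy and difference families in elementary abelian groups, J.\ Number Theory 4 (1972).

\end{thebibliography}
\end{document}
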